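\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{D^{1,2}(\R^N)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry breaking for critical NLS with singular potentials]{Symmetry breaking for critical Schr\"odinger equations with singular electromagnetic potentials of any size and sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Sobolev-critical Schr\"odinger equation with scaling invariant electromagnetic potentials, those of Aharonov-Bohm type among them. Abatangelo and Terracini found a solution with only a discrete group of rotational symmetries when $N\geq4$ and the electric potential is sufficiently repulsive. We prove that there are infinitely many such solutions in every dimension $N\geq3$, whatever the size and sign of the potentials, assuming only that they are invariant under the rotations of one plane. Every finite cyclic group occurs as the exact group of rotational symmetries of infinitely many solutions.
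\end{abstract}

\section{Introduction}

A spinless quantum particle in a static electromagnetic field is described by the operator $(i\nabla-\A)^2-V$, where $\A$ is the vector potential and $-V$ the electric one. If $\A$ and $V$ are homogeneous of degrees $-1$ and $-2$, then all the terms scale like the Laplacian, and the field is not a compact perturbation (see \cite{FFT}). Write $x=(z,y)\in\C\times\R^{N-2}$, with $z=x_1+ix_2$ and $N\geq3$, and put $\theta=x/|x|$. The two basic examples, a point singularity and an Aharonov-Bohm solenoid, are both contained in
\begin{equation}\label{pot}
\A=\frac{A(\theta)}{|x|}+\A_\alpha,\qquad
\A_\alpha=\alpha\,\frac{(-x_2,x_1,0)}{|z|^2},\qquad
V=\frac{a(\theta)}{|x|^2}+\frac{b}{|z|^2},
\end{equation}
where $A\in L^\infty(\mathbb S^{N-1},\R^N)$, $a\in L^\infty(\mathbb S^{N-1},\R)$ and $\alpha,b\in\R$.

The power compatible with this scaling is the critical one, $2^*=2N/(N-2)$, so we consider
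\begin{equation}\label{eq}
(i\nabla-\A)^2u-Vu=|u|^{2^*-2}u .
\end{equation}
By a solution we mean a weak solution in the space $\mathcal H=\{u\in\dom:\ u/|z|\in L^2\}$. When $\alpha=b=0$, the solutions we find satisfy \eqref{eq} against all test functions in $\dom$. We set $R_\vartheta(z,y)=(\e^{i\vartheta}z,y)$, and we call the potentials \emph{invariant} under $R\in O(N)$ if $\A(Rx)=R\A(x)$ and $V(Rx)=V(x)$.

Symmetry breaking for \eqref{eq} goes back to Terracini \cite{Ter}, who treated $\A=0$ and $V=a/|x|^2$ with $N\geq4$ and $a$ a large negative constant. Abatangelo and Terracini \cite[Theorem 1.1]{AT} extended it to magnetic potentials which are symmetric in both $z$ and $y$. For $N\geq4$ and constant $a<a^*<0$ they obtained two solutions. One is biradial, that is, its modulus depends only on $|z|$ and $|y|$. The other has only a discrete group of symmetries in $z$. They proved a similar result for Aharonov-Bohm potentials.

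Clapp and Szulkin \cite{CS10,CS13} obtained solutions of the first kind for all constant coefficients below the Hardy threshold, with $N\geq3$ in the Aharonov-Bohm case. They also allowed other groups with infinite orbits. As they point out in \cite{CS13}, their results do not give the solution with discrete symmetry. Without magnetic field more is known. Nonradial solutions bifurcate from a sequence of negative values of $a$ \cite{DGG}, and solutions concentrating on polygons were constructed by Musso and Wei \cite{MW} for $N\geq5$, and by del Pino, Musso, Pacard and Pistoia \cite{DMPP} for $V=0$. In the presence of a magnetic field we know of no improvement of the symmetry breaking result of \cite{AT}.

We show that no restriction on the dimension, the size or the sign of the potentials is needed, and that there are infinitely many solutions of both kinds.

\begin{thm}\label{main}
Let $N\geq3$, and let the potentials \eqref{pot} be invariant under all the rotations $R_\vartheta$. Then \eqref{eq} has
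\begin{enumerate}
\item[(i)] for every large integer $m$, a nontrivial solution of the form $\e^{im\arg z}f(|z|,y)$;
\item[(ii)] for every large integer $k$, a solution such that $|u|\circ R_\vartheta=|u|$ if and only if $\vartheta\in\frac{2\pi}{k}\Z$;
\item[(iii)] for every integer $d\geq1$, a sequence of solutions as in {\rm(ii)}, with $\int|u|^{2^*}\to\infty$, each of which satisfies $u\circ R_\vartheta=u$ if and only if $\vartheta\in\frac{2\pi}{d}\Z$.
\end{enumerate}
If the potentials are also invariant under a subgroup $K$ of $O(N-2)$ acting on $y$, these solutions can be chosen $K$-invariant.
\end{thm}

With $K=O(N-2)$, or $K=SO(N-2)$ and $N\geq4$, the solutions in (i) are biradial. We do not require $a$ to be constant, nor the quadratic form of the operator to be positive. In particular $a$ may exceed the Hardy constant.

Parts (ii) and (iii) follow from a quantitative statement for a larger class of real measurable potentials. Let $K\subset O(N-2)$ be a subgroup, possibly trivial, under which they are invariant. We assume:
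\begin{enumerate}
\item[(H1)] $\A$ and $V$ are homogeneous of degrees $-1$ and $-2$, and $|\A|^2+|V|\leq\Lambda^2/|z|^2$;
\item[(H2)] either $K$ fixes no nonzero vector of $\R^{N-2}$, or there are $\alpha,b\in\R$ such that $|z|\,|\A-\A_\alpha|+\big||z|^2V-b\big|\to0$ as $|z|/|x|\to0$.
\end{enumerate}
The potentials \eqref{pot} always satisfy both conditions. We denote the Sobolev constant by $S$.

\begin{thm}\label{general}
For every $N\geq3$ there are a constant $C_N$ and an interval $\mathcal I_N\subset(\frac16,\frac14)$ of positive length with the following property. Assume {\rm(H1)} and {\rm(H2)}. Let $k\geq C_N(1+\Lambda)$ and $m$ be integers with $m/k\in\mathcal I_N$, and let the potentials be invariant under $R_{2\pi/k}$. Then \eqref{eq} has a $K$-invariant solution such that
$$
u\circ R_{2\pi/k}=\e^{2\pi im/k}u,\qquad \tfrac12kS^{N/2}\leq\int_{\R^N}|u|^{2^*}\leq2kS^{N/2},
$$
and $|u|\circ R_\vartheta=|u|$ only if $\vartheta\in\frac{2\pi}k\Z$.
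\end{thm}

Different pairs $(k,m)$ give different solutions, even up to phases, dilations, rotations of $z$ and translations of $y$. So in Theorem \ref{main} the number of such solutions with $\int|u|^{2^*}\leq E$ grows at least like $E^2$. Condition (H2) cannot be dropped, since without it there may be no nontrivial solution at all (Proposition \ref{none}). We leave open whether (ii) holds for small $k$, and whether \eqref{eq} is solvable for potentials \eqref{pot} with no rotational symmetry.

In \cite{Ter,AT} the solutions minimize a Rayleigh quotient, and $|a|$ must be large in order to separate two minimum levels. Our solutions are saddle points instead. As in \cite{AT}, we place $k$ bubbles on a regular polygon, with phases $\e^{ij\omega}$, where $\omega=2\pi m/k$. Unlike \cite{AT}, we let $m$ grow in proportion to $k$. This has three consequences.
\begin{enumerate}
\item By a Hardy inequality, the potentials become a perturbation of size $O(\Lambda/k)$.
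\item The scale of the bubbles must be determined by their mutual interaction alone. We take $\omega$ slightly larger than a zero of $\sum_{j\geq1}j^{2-N}\cos j\omega$, so that the leading interaction almost vanishes and competes with the next term.
\item The coefficient of that next term is a renormalized integral of a Green function. The main point of the proof is that it is positive in every dimension.
\end{enumerate}
The use of the number of bubbles as the large parameter is due to Wei and Yan \cite{WY}. Concentration near a zero of the regular part of a Green function is known from the three-dimensional Brezis-Nirenberg problem \cite{DDM,MS}, and our test functions are a variant of those of Schoen \cite{Sch}. To locate the polygon we adapt the perturbation method of Ambrosetti and Badiale \cite{AB}.

Section 2 sets up the functional framework. In Section 3 we reduce the problem to finite dimension and fix the scale of the bubbles. In Section 4 we use the symmetries of the free equation to deal with the remaining parameters. Section 5 concerns the behaviour of the potentials near the axis $z=0$. The two theorems are deduced in Section 6.

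\section{Variational setting}

Put $n=N-2$, $\nu=n/2$ and $q=2^*=2N/n$. Unless otherwise stated, constants $C$ depend only on $N$. Spaces of complex functions are regarded as real vector spaces. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$.

Let $k,m$ be positive integers with $\omega=2\pi m/k\in[\frac\pi3,\frac\pi2]$, so that $k\geq4$. We work in
$$
X=X_{k,m}=\{u\in\dom:\ u\circ R_{2\pi/k}=\e^{i\omega}u\},\qquad
\|u\|^2=\frac1k\int_{\R^N}|\nabla u|^2=\int_\Sigma|\nabla u|^2,
$$
where $\Sigma=\{|\arg z|<\pi/k\}$. Let $p_j=\big(\frac k{2\pi}\e^{2\pi ij/k},0\big)$, and let $r$ be the distance from the set of these points. On $\Sigma$ we have $r=|x-p_0|$, and $B_{2/5}(p_0)\subset\Sigma$. Let $\zeta$ be the continuous function of $\arg z$ which equals $1$ on $\Sigma$, vanishes for $|\arg z|\geq2\pi/k$, and is affine in between.

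\begin{lem}\label{uniform}
For every $u\in X$,
$$
\big\|u/|z|\big\|_{L^2(\Sigma)}\leq\frac{\|u\|}m,\qquad
\|\nabla(\zeta u)\|_{L^2(\R^N)}+\|u\|_{L^q(\Sigma)}+\|u/r\|_{L^2(\Sigma)}\leq C\|u\|.
$$
\end{lem}
\begin{proof}
The Fourier modes of $u$ in $\arg z$ lie in $m+k\Z$, so they have modulus at least $m$. This gives the first inequality. Since $|\nabla\zeta|\leq k/|z|\leq6m/|z|$, the bound on $\nabla(\zeta u)$ follows. The other two are the Sobolev and Hardy inequalities for $\zeta u$.
\end{proof}

Given a bounded symmetric bilinear form $P$ on $X$, we set
$$
J_P(u)=\frac12\|u\|^2+\frac12P(u,u)-\frac1q\int_\Sigma|u|^q .
$$
By Lemma \ref{uniform}, $J_P$ is of class $C^2$, and $J_P''$ is H\"older continuous on bounded sets, uniformly in $k$ and $m$. The form associated with the potentials is
$$
\cP(u,v)=\frac1k\re\int_{\R^N}\Big((i\nabla-\A)u\cdot\overline{(i\nabla-\A)v}-\nabla u\cdot\nabla\bar v-Vu\bar v\Big).
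$$

\begin{lem}\label{small}
If the potentials satisfy {\rm(H1)} and are invariant under $R_{2\pi/k}$, then
\begin{equation}\label{normP}
\|\cP\|\leq2\Lambda/m+\Lambda^2/m^2,
\end{equation}
and every critical point of $J_{\cP}$ on $X$ is a solution of \eqref{eq}.
\end{lem}
\begin{proof}
Lemma \ref{uniform} gives \eqref{normP} and $X\subset\mathcal H$. For $u\in X$, testing \eqref{eq} with $v$ is the same as testing it with $\frac1k\sum_{j=0}^{k-1}\e^{-ij\omega}\,v\circ R_{2\pi j/k}$, which belongs to $X$.
\end{proof}

Let $\Gamma$ be the $(N+1)$-dimensional group of the transformations
$$
(gu)(z,y)=\e^{i\beta}s^\nu u(s\e^{-i\vartheta}z,\,sy-\eta),\qquad \beta,\vartheta\in\R/2\pi\Z,\quad s>0,\quad\eta\in\R^{N-2}.
$$
It acts on $X$ by isometries and preserves $J_0$. Hence $J_{\cP}(gu)=J_{\cP^g}(u)$, where $\cP^g(u,v)=\cP(gu,gv)$, and $\|\cP^g\|=\|\cP\|$. By homogeneity, $\cP^g$ depends only on $(\vartheta,\eta)$. It is the form associated with the potentials
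\begin{equation}\label{moved}
\A^g=R_{-\vartheta}\A(\e^{i\vartheta}z,y+\eta),\qquad V^g=V(\e^{i\vartheta}z,y+\eta).
\end{equation}

Finally we recall the bubbles
$$
U_\lambda(x)=c_N\lambda^\nu(\lambda^2+|x|^2)^{-\nu},\qquad c_N=(Nn)^{n/4},\qquad U=U_1 .
$$
They solve $-\Delta u=|u|^{q-2}u$, and $\int|\nabla U_\lambda|^2=\int U_\lambda^q=S^{N/2}$. The kernel in $D^{1,2}(\R^N,\C)$ of the linearized equation at $U$ is spanned by
$$
Z_0=\partial_\lambda U_\lambda|_{\lambda=1},\qquad Z_l=\partial_lU\quad(1\leq l\leq N),\qquad Z_{N+1}=iU ;
$$
see \cite{BE} for the real part and \cite{BCS} for the complex form. Let $\varphi_l$ be the positive multiple of $\chi(|x|)Z_l$ for which $\re\int Z_l\overline{\varphi_l}=1$. By parity, $\re\int Z_j\overline{\varphi_l}=0$ for $j\neq l$.

\section{Fixing the scale of the bubbles}

Far from the vertices, our approximate solutions will be multiples of
$$
G(x)=\sum_{j=0}^{k-1}\frac{\e^{ij\omega}}{|x-p_j|^n},
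$$
which satisfies $G\circ R_{2\pi/k}=\e^{i\omega}G$. The function $h(x)=G(p_0+x)-|x|^{-n}$ is harmonic near the origin, and $M=h(0)$ is real. As $k\to\infty$ the polygon becomes a straight chain. So we introduce, with $e_2$ the second coordinate vector,
$$
G_\omega(x)=\sum_{j\in\Z}\frac{\e^{ij\omega}}{|x-je_2|^n},\qquad
h_\omega=G_\omega-|x|^{-n},\qquad
L_l(\omega)=\sum_{j\geq1}\frac{\cos j\omega}{j^l},\qquad
\Pi=\{|x_2|<\tfrac12\}.
$$
We need three technical lemmas, which are proved in Section \ref{tech}.

\begin{lem}\label{green}
We have $|G|\leq Cr^{-n}$ on $\Sigma$ and $|h|+|\nabla h|\leq C$ on $B_{1/3}$. If $k\to\infty$ and $\omega\to\omega'$, then $h\to h_{\omega'}$ locally uniformly in $\Pi$. In particular $M\to2L_n(\omega')$.
\end{lem}

\begin{lem}\label{key}
There is $\omega_0\in[\frac\pi3,\frac\pi2)$ such that $L_n(\omega_0)=0$, $L_n<0$ on $(\omega_0,\frac\pi2]$, and
$$
\Upsilon:=\lim_{\delta\to0}\Big(\int_{\Pi\setminus B_\delta}|G_{\omega_0}|^q-\int_{\R^N\setminus B_\delta}|x|^{-2N}\Big)\in(0,\infty).
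$$
\end{lem}

We call the pair $(k,m)$ \emph{admissible} if $M<0$ and $k^{-1}+|\omega-\omega_0|<\delta_0$. Here $\delta_0=\delta_0(N)>0$ will be decreased finitely many times. We write $o(1)$ for quantities which tend to zero with $\delta_0$, uniformly in all the other parameters. For an admissible pair we define
\begin{equation}\label{eps}
\eps=\big(|B_1|\,|M|/\Upsilon\big)^{1/2}=o(1),
\end{equation}
and, with $\lambda=\eps t$,
$$
\psi_t=c_N\lambda^\nu\Big(1+\frac{\lambda^2\chi(r)}{r^2}\Big)^{-\nu},\qquad
W_t=\psi_tG\in X,\qquad E_t=-\Delta W_t-|W_t|^{q-2}W_t .
$$
Thus $W_t(p_0+x)=U_\lambda(x)\big(1+|x|^nh(x)\big)$ for $|x|<\frac14$. For $|t-1|\leq\frac18$, Lemma \ref{green} gives
\begin{equation}\label{dom}
|W_t|\leq CU_\eps(\cdot-p_0)\quad\text{on }\Sigma .
\end{equation}

\begin{lem}\label{expansion}
For $|t-1|\leq\frac18$ and $l=0,1,2$ we have $\|W_t\|\leq C$ and
\begin{gather}
\|r\,\partial_t^lE_t\|_{L^2(\Sigma)}\leq C\eps^{(N+1)/2},\label{error}\\
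\partial_t^l\Big[J_0(W_t)-\frac{S^{N/2}}N-\frac{nc_N^2\Upsilon}2\,\eps^N\big(Nt^n-nt^N\big)\Big]=o(\eps^N).\label{energy}
\end{gather}
\end{lem}

We shall need two derivatives of the reduced energy, although the nonlinearity is only $C^1$ in general. For this reason we vary $t$ by means of a multiplier. Put $W=W_1$ and $\mu_t=\psi_t/\psi_1>0$, so that $W_t=\mu_tW$. The functions $\mu_t^{\pm1}$ and each of their $t$-derivatives are $O(1)$, with gradients $O(1/r)$. By Lemma \ref{uniform}, they define uniformly bounded operators on $X$, which depend smoothly on $t$. We also set
$$
\tilde u(x)=\eps^\nu u(p_0+\eps x),\qquad
\ell_l(u)=\re\int\tilde u\,\overline{\varphi_l},\qquad
X^\perp=\bigcap_{l=0}^{N+1}\ker\ell_l\subset X .
$$

\begin{prop}\label{reduction}
There are $\rho_0>0$ and an interval $T=[1-\delta_1,1+\delta_1]$, depending only on $N$, with the following properties. Let $(k,m)$ be admissible, $\|P\|\leq\eps^{N+1}$ and $t\in T$.
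\begin{enumerate}
\item[(a)] There is exactly one $\phi=\phi(t,P)\in X^\perp$ with $\|\phi\|<\rho_0$ such that, for $v(t,P)=\mu_t(W+\phi)$, the functional $J_P'(v(t,P))$ vanishes on $\mu_tX^\perp$. Moreover $\|\phi\|\leq C\eps^{(N+1)/2}$, and the restriction of $J_P''(v(t,P))$ to $\mu_tX^\perp$ is invertible.
\item[(b)] The function $F(t,P)=J_P(v(t,P))$ is $C^2$ in $t$, with $F_{tt}<0$ on $T$. Its maximum point satisfies $t(P)=1+o(1)$.
\item[(c)] If also $\|P'\|\leq\eps^{N+1}$, then $|F(t,P)-F(t,P')|\leq C\|(P-P')(v(t,P'),\cdot)\|_{X^*}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first claim that the restriction of $J_0''(W)$ to $X^\perp$ has an inverse of norm at most $C$. The operator is self-adjoint. So if the claim fails, there are admissible pairs with $k\to\infty$, $\omega\to\omega_0$, and functions $\phi_j\in X^\perp$ with $\|\phi_j\|=1$, such that $J_0''(W)[\phi_j,\cdot]\to0$ in the norm of $(X^\perp)^*$. By Lemma \ref{uniform} we may assume that $\widetilde{\zeta\phi_j}\rightharpoonup\phi_\infty$ in $\dom$.

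Every $f\in C_c^\infty(\R^N)$ with $\re\int f\overline{\varphi_l}=0$ for all $l$ gives an element of $X^\perp$, after rescaling around $p_0$ and extension by symmetry. Since $\widetilde W\to U$ locally uniformly, $\phi_\infty$ satisfies the linearized equation at $U$ against all such $f$. It also satisfies it against each $Z_l$. These test functions span a dense subspace, so $\phi_\infty$ lies in the kernel. As $\re\int\phi_\infty\overline{\varphi_l}=0$ for all $l$, we get $\phi_\infty=0$. Now \eqref{dom} and $U^{q-2}\in L^{N/2}$ give
$$
1\leq J_0''(W)[\phi_j,\phi_j]+C\int_{\R^N}U^{q-2}\big|\widetilde{\zeta\phi_j}\big|^2\to0 .
$$
This contradiction proves the claim.

For $\phi\in X^\perp$ put $\cJ(t,\phi)=J_P(\mu_t(W+\phi))$. Its nonlinear part is $-\frac1q\int_\Sigma\mu_t^q|W+\phi|^q$. Therefore $\cJ$ is smooth in $t$, and each $\partial_t^l\cJ$ is $C^2$ in $\phi$, with bounds which are uniform on bounded sets. Moreover
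$$
\cJ_\phi(t,0)[f]=\re\int_\Sigma E_t\mu_t\bar f+P(W_t,\mu_tf).
$$
Hence \eqref{error} and Lemma \ref{uniform} give
\begin{equation}\label{grad}
\|\partial_t^l\cJ_\phi(t,0)\|\leq C\eps^{(N+1)/2},\qquad l=0,1,2.
\end{equation}
Choose $\delta_1,\rho_0,\delta_0$ so small that, for $t\in T$ and $\|\phi\|\leq\rho_0$, the distance from $\cJ_{\phi\phi}(t,\phi)$ to $J_0''(W)|_{X^\perp}$ is at most $1/(2C)$, with $C$ as in the claim. The contraction principle and \eqref{grad} then give (a), together with
$$
\|\phi(t,P)-f\|\leq C\|\cJ_\phi(t,f)\|\qquad\text{for } f\in X^\perp,\ \|f\|\leq\rho_0 .
$$
Taking $f=\phi(t,P')$ we obtain (c).

By the implicit function theorem $\phi$ is $C^1$ in $t$, and
$$
F_t=\cJ_t,\qquad F_{tt}=\cJ_{tt}-\cJ_{t\phi}\cJ_{\phi\phi}^{-1}\cJ_{t\phi}\qquad\text{at }(t,\phi(t,P)).
$$
Taylor's formula in $\phi$ and \eqref{grad} show that, at this point, $\cJ_{t\phi}=O(\eps^{(N+1)/2})$ and $\partial_t^l\cJ=\partial_t^l\cJ(t,0)+O(\eps^{N+1})$ for $l\leq2$. Since $\|P\|\leq\eps^{N+1}$, it follows that
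$$
F(t,P)=J_0(W_t)+O(\eps^{N+1})\quad\text{in }C^2(T).
$$
The function $Nt^n-nt^N$ has a critical point at $t=1$, with second derivative $-2Nn$. As $\Upsilon>0$, part (b) follows from \eqref{energy} when $\delta_1$ and $\delta_0$ are small.
\end{proof}

\subsection{Proofs of technical lemmas}\label{tech}

\begin{proof}[Proof of Lemma \ref{green}]
For $x\in\Sigma$, the distances $|x-p_j|$ and $|x-p_{-j}|$ are nondecreasing in $j$ for $0\leq j\leq k/2$. The partial sums of $\e^{\pm ij\omega}$ are bounded by $2$. By Abel's inequality, the terms of $G(x)$ with $j_0\leq|j|\leq k/2$ contribute at most $C\max_\pm|x-p_{\pm j_0}|^{-n}$. Taking $j_0=0$ bounds $G$. Taking $j_0=1$ bounds $h$ on $B_{2/5}$, and hence $\nabla h$ on $B_{1/3}$. The same estimate holds for the tails of $G_\omega$ on $\Pi$. Since $p_j-p_0\to je_2$ for each fixed $j$, the convergence follows by taking $j_0$ large.
\end{proof}

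\begin{proof}[Proof of Lemma \ref{key}]
For an integer $l\geq1$ put
$$
\langle f\rangle_l=\frac1{(l-1)!}\int_0^1f(\rho)\,\tau^{l-1}\,d\rho,\qquad \tau=\log\frac1\rho .
$$
This is the mean with respect to a probability measure with nonincreasing density, and $\langle\rho^{d-1}\rangle_l=d^{-l}$ for $d>0$. With $c=\cos\omega\in[0,\frac12]$ and $D=1-2c\rho+\rho^2$, we have
$$
\sum_{j\geq1}\e^{ij\omega}\rho^{j-1}=\frac{c-\rho+i\sin\omega}D .
$$
By Abel's inequality, this series and the series defining $w$ below have uniformly bounded partial sums. This justifies all the termwise integrations.

\smallskip\noindent\emph{Step 1: the zero of $L_n$.} We have
$$
L_l(\omega)=\Big\langle\frac{c-\rho}D\Big\rangle_l=c-2^{-l}+\langle f\rangle_l,\qquad f=\frac{\rho(\rho-c)(\rho-2c)}D .
$$
The function $f$ is odd about $\rho=c$, and it is nonnegative on $[0,c]$ and on $[2c,1]$. As the density is nonincreasing, $\langle f\rangle_l\geq0$. Also $f\leq\rho/2$, because $D-2(\rho-c)(\rho-2c)=1-(\rho-2c)^2\geq0$. Hence
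\begin{equation}\label{Lbound}
c-2^{-l}\leq L_l(\omega)\leq c-2^{-l-1}.
\end{equation}
So the continuous function $L_n$ is negative at $\pi/2$ and nonnegative at $\arccos2^{-n}$. Let $\omega_0$ be its largest zero in $[\frac\pi3,\frac\pi2]$. From now on $\omega=\omega_0$, so that $0<c\leq2^{-n}$.

\smallskip\noindent\emph{Step 2: a quadratic lower bound.} Put $w=|x|^nh_\omega$, so that $|G_\omega|^q=|x|^{-2N}|1+w|^q$. Since $h_\omega$ is harmonic near $0$ and $h_\omega(0)=0$, the function $w$ has zero mean on small spheres about the origin, and $w=O(|x|^{n+1})$. It is also bounded on $\Pi$. Therefore the limit defining $\Upsilon$ exists and is finite.

The inversion $\xi=x/|x|^2$ transforms $|x|^{-2N}dx$ into $d\xi$, and $\R^N\setminus\Pi$ into the two unit balls centred at $\pm e_2$. By Bernoulli's inequality, $|1+w|^q\geq1+\frac Nn\big(2\re w+(\im w)^2\big)$. Thus
\begin{equation}\label{lower}
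\frac{n\Upsilon}{2N|B_1|}\geq I_1+2I_2-\frac nN,
\end{equation}
where
$$
I_1=\frac1{2|B_1|}\int_\Pi\frac{(\im w)^2}{|x|^{2N}},\qquad
I_2=\frac1{2|B_1|}\lim_{\delta\to0}\int_{\Pi\setminus B_\delta}\frac{\re w}{|x|^{2N}} .
$$

\smallskip\noindent\emph{Step 3: the real part.} After the inversion, $w=\sum_{j\neq0}\e^{ij\omega}|j|^{-n}|\xi-e_2/j|^{-n}$. By Newton's theorem, $\int_{B_R}|\xi-p|^{-n}d\xi$ equals $\frac12|B_1|(NR^2-n|p|^2)$ if $|p|\leq R$, and $|B_1|R^N|p|^{-n}$ if $|p|\geq R$. So for $j\geq1$ and $R>2$, the integral of $|\xi\mp e_2/j|^{-n}$ over $B_R$ with the two unit balls removed is
$$
|B_1|\Big(\frac{NR^2}2-1-\frac nj-\Big(\frac j{j+1}\Big)^n\Big).
$$
The terms independent of $j$ drop out of the sum, because $L_n(\omega)=0$. Using $L_n(\omega)=0$ once more, we get
$$
I_2=-nL_{n+1}(\omega)-\Big\langle\frac{\rho(c-\rho)}D\Big\rangle_n=-nL_{n+1}(\omega)+\Big\langle\frac{(c-\rho)^2}D\Big\rangle_n .
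$$
Now $D\leq2-2c$ on $[0,1]$, and the variance of $\rho$ is $3^{-n}-4^{-n}$. Together with \eqref{Lbound}, this gives
\begin{equation}\label{I2}
2I_2\geq-2n\big(c-2^{-n-2}\big)+\frac{3^{-n}-4^{-n}}{1-c}.
\end{equation}

\smallskip\noindent\emph{Step 4: the imaginary part.} Let $x'\in\R^{N-1}$ denote the variables other than $x_2$. For $x_2,d>0$, Poisson's formula for the half-space gives
$$
\int_{\R^{N-1}}|x|^{-N}(d^2+|x'|^2)^{-\nu}dx'=\frac{N|B_1|}{2x_2}\,(x_2+d)^{-n}.
$$
Differentiating in $x_2$ and writing $s=2x_2$, we find
$$
\int_{\R^{N-1}}|x|^{-N-2}(d^2+|x'|^2)^{-\nu}dx'=\frac{4|B_1|}{s^3}\,\Phi_s(x_2+d),
$$
where $\Phi_s(d)=d^{-n}+\frac{ns}2d^{-n-1}=\langle(1+s\tau/2)\rho^{d-1}\rangle_n$. In particular, the measure $|x|^{-2N}dx'$ on the hyperplane $x_2=s/2$ has total mass $2N|B_1|s^{-N-1}$. For $0<s\leq1$, let $w_*(s)$ be the mean of $w$ with respect to this measure. Taking $d=|j-x_2|$ and summing over $j\neq0$,
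\begin{align*}
w_*(s)&=\frac{2s^n}N\sum_{j\geq1}\big(\e^{ij\omega}\Phi_s(j)+\e^{-ij\omega}\Phi_s(j+s)\big)\\
&=\frac{2s^n}N\Big\langle\frac{(c-\rho)H_+(s\tau)+i\sin\omega\,H_-(s\tau)}D\Big\rangle_n ,
\end{align*}
where $H_\pm(\sigma)=(1+\sigma/2)(1\pm\e^{-\sigma})$.

We have $H_+'=\frac12(1-(1+\sigma)\e^{-\sigma})\geq0$. Since $\langle(c-\rho)/D\rangle_n=0$, we may subtract the constant $H_+(s\log\frac1c)$ from $H_+(s\tau)$, and the real part of the integrand then becomes nonnegative. So $\re w_*\geq0$. On the hyperplane $x_2=\frac12$ the function $\e^{-i\omega/2}(1+w)$ is real, as one sees by pairing the indices $j$ and $1-j$ in $G_\omega$. Hence
$$
\im w_*(1)=\big(1+\re w_*(1)\big)\tan\frac\omega2\geq\tan\frac\omega2 .
$$
Next, $H_-(0)=0$ and $H_-''=-\frac\sigma2\e^{-\sigma}\leq0$, so $H_-(s\tau)\geq sH_-(\tau)$. Therefore $\im w_*(s)\geq s^{n+1}\tan\frac\omega2$. The reflection of $x_2$ changes $w$ into $\bar w$, so the two halves of $\Pi$ contribute equally to $I_1$. The Cauchy-Schwarz inequality on each hyperplane yields
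\begin{equation}\label{I1}
I_1\geq N\int_0^1s^{-N-1}\big(\im w_*(s)\big)^2ds\geq\frac Nn\tan^2\frac\omega2=\frac Nn\,\frac{1-c}{1+c}.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.} By \eqref{lower}, \eqref{I2} and \eqref{I1}, it suffices to check that
$$
\Xi(c)=\frac Nn\,\frac{1-c}{1+c}-\frac nN-2n\big(c-2^{-n-2}\big)+\frac{3^{-n}-4^{-n}}{1-c}>0 .
$$
On $[0,\frac12]$ the last term has derivative at most $4\cdot3^{-n}<2n$. So $\Xi$ is decreasing, and we may take $c=2^{-n}$. For $n=1$ the value is $1-\frac13-\frac34+\frac16=\frac1{12}$. For $n=2$ it is $\frac65-\frac12-\frac34+\frac7{108}=\frac2{135}$. For $n\geq3$,
$$
\Xi(2^{-n})\geq\frac Nn-\frac nN-\Big(\frac{2N}n+\frac{3n}2\Big)2^{-n}>\frac4{n+1}-\frac{9n+20}{6\cdot2^n}>0 .
$$
The last inequality reads $188<192$ for $n=3$, and it persists because $(n+1)(9n+20)$ less than doubles when $n$ increases by one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expansion}]
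We move $p_0$ to the origin and write $B=B_{1/4}$ and $w=r^nh$. For real $t$ we integrate by parts, using that $G$ is harmonic away from the vertices, where $\psi_t=O(r^n)$. This gives $\|W_t\|^2=\int_\Sigma|G|^2(\partial_r\psi_t)^2$. Hence
$$
J_0(W_t)=\frac12\int_\Sigma|G|^2(\partial_r\psi_t)^2-\frac1q\int_\Sigma\psi_t^q|G|^q,\qquad
E_t=-\Delta(\psi_tG)-\psi_t^{q-1}|G|^{q-2}G .
$$
The right-hand sides extend holomorphically to the complex disc $|t-1|<\frac14$, on which $|\lambda^2+r^2|\geq(\eps+r)^2/C$. We prove the estimates with $l=0$ on this disc, with a pointwise bound for $E_t$. Cauchy's estimates then give the cases $l=1,2$.

On $B$ we have $\psi_t=\psi:=r^nU_\lambda$, and $\psi'=nc_N\lambda^{\nu+2}r^{n-1}(\lambda^2+r^2)^{-\nu-1}$. By Lemma \ref{green} and \eqref{eps},
\begin{equation}\label{inner}
|\psi'|+r|\Delta\psi|\leq C\eps^{\nu+2}(\eps+r)^{-3},\qquad |h|\leq C(\eps+r)\quad\text{on }B.
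\end{equation}
Outside $B$ we have $\psi_t=c_N\lambda^\nu+O(\eps^{\nu+2})$ in $C^2$, and $\psi_t$ is constant for $r\geq\frac13$.

\smallskip\noindent\emph{The error.} On $B$,
$$
E_t=-h\Delta\psi-2\nabla\psi\cdot\nabla h+U_\lambda^{q-1}\big(1-|1+w|^{q-2}(1+w)\big),
$$
so $|E_t|\leq C\eps^{\nu+2}r^{-1}(\eps+r)^{-2}$. On $\Sigma\setminus B$ we have $|E_t|\leq C\eps^{\nu+2}r^{-N-2}$. These bounds give \eqref{error}, because $N\geq3$ implies
\begin{equation}\label{basic}
\eps^{N+2}\int_0^1(\eps+r)^{-4}r^{N-1}dr\leq C\eps^{N+1}.
\end{equation}

\smallskip\noindent\emph{The Dirichlet integral.} The mean of $|G|^2$ on a sphere of radius $r<\frac14$ is $r^{-2n}+2Mr^{-n}$ plus the mean of $|h|^2$. By \eqref{inner} and \eqref{basic}, the term $|h|^2$ contributes $O(\eps^{N+1})$. The region $\Sigma\setminus B$ contributes $O(\eps^{N+2})$, and so does the extension of the first two integrals from $B$ to $\R^N$. Moreover
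$$
\int_{\R^N}r^{-2n}(\psi')^2=S^{N/2},\qquad
\int_{\R^N}r^{-n}(\psi')^2=\kappa\lambda^n,\qquad
\int_{\R^N}r^nU_\lambda^q=N\kappa\lambda^n,
$$
where $\kappa=Nnc_N^2|B_1|/(2n+2)$. The first identity is $\int|\nabla U_\lambda|^2=S^{N/2}$ after an integration by parts, and the other two are Beta integrals. Therefore
\begin{equation}\label{dir}
\int_\Sigma|G|^2(\partial_r\psi_t)^2=S^{N/2}+2\kappa M\lambda^n+O(\eps^{N+1}).
\end{equation}

\smallskip\noindent\emph{The nonlinear term.} Put $\Theta(w)=|1+w|^q-1-q\re w$. The spherical mean of $\re w$ is $Mr^n$, and $M=O(\eps^2)$. Hence
\begin{align*}
\int_\Sigma\psi_t^q|G|^q={}&S^{N/2}+qN\kappa M\lambda^n+\int_BU_\lambda^q\,\Theta(w)\\
&+c_N^q\lambda^N\Big(\int_{\Sigma\setminus B}|G|^q-\int_{\R^N\setminus B}r^{-2N}\Big)+O(\eps^{N+2}).
\end{align*}
On $B$ we have $|\lambda^{-N}U_\lambda^q\Theta(w)|\leq C(\eps+r)^{2-2N}r^{2n}\leq Cr^{-2}$, and on $\Sigma\setminus B$ we have $|G|^q\leq Cr^{-2N}$. Let $k\to\infty$ and $\omega\to\omega_0$. By Lemma \ref{green} and dominated convergence, the sum of the three integral terms, divided by $c_N^q\lambda^N$, converges uniformly in $t$ to
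$$
\int_Br^{-2N}\Theta(r^nh_{\omega_0})+\int_{\Pi\setminus B}|G_{\omega_0}|^q-\int_{\R^N\setminus B}r^{-2N}.
$$
This equals $\Upsilon$, since $h_{\omega_0}$ has zero spherical means in $B$. Combining with \eqref{dir} and using $c_N^q/q=n^2c_N^2/2$, we arrive at
$$
J_0(W_t)=\frac{S^{N/2}}N-\frac{nc_N^2}2\big(N|B_1|M\lambda^n+n\Upsilon\lambda^N\big)+o(\eps^N).
$$
Since $|B_1|M=-\Upsilon\eps^2$, this is \eqref{energy}. The bound on $\|W_t\|$ follows from \eqref{dir}.
\end{proof}

\section{Symmetries and the position of the polygon}

The kernel at the bubble has dimension $N+2$. One direction corresponds to $t$, and the other $N+1$ correspond to the group $\Gamma$. In this section $(k,m)$ is admissible and $\|\cP\|\leq\eps^{N+1}$. We set
$$
\cE(g)=\max_{t\in T}F(t,\cP^g),\qquad u_g=g\,v\big(t(\cP^g),\cP^g\big).
$$
The map $g\mapsto\cP^g$ need not be differentiable, since the potentials are only measurable. We therefore transfer the dependence on $g$ to the constraints.

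\begin{prop}\label{natural}
The function $\cE$ is of class $C^1$ on $\Gamma$. If $g$ is a critical point of $\cE$, then $u_g$ is a critical point of $J_{\cP}$.
\end{prop}

\begin{proof}
Put $\ell_l^{t,g}(u)=\ell_l(\mu_t^{-1}g^{-1}u)$. This functional is integration against a function in $C_c^\infty$ which depends smoothly on $(t,g)$. So $(t,g)\mapsto\ell_l^{t,g}\in X^*$ is smooth. By Proposition \ref{reduction}(a), the function $u=g\,v(t,\cP^g)$ solves, for suitable real numbers $\sigma_l$, the system
\begin{equation}\label{system}
J_{\cP}'(u)=\sum_{l=0}^{N+1}\sigma_l\,\ell_l^{t,g},\qquad \ell_l^{t,g}(u)=\ell_l(W)\quad(0\leq l\leq N+1).
\end{equation}
This system is $C^1$ in all its variables, and its linearization in $(u,\sigma)$ is invertible, again by (a). The implicit function theorem gives a local $C^1$ branch of solutions. By the uniqueness in (a) and the strong continuity of the action of $\Gamma$, this branch is $g\,v(t,\cP^g)$.

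Let $\partial$ be the derivative with respect to any one of the $N+2$ parameters $(t,g)$. Differentiating the constraints in \eqref{system}, we get
\begin{equation}\label{dF}
\partial\big[F(t,\cP^g)\big]=J_{\cP}'(u)\,\partial u=-\sum_l\sigma_l\,(\partial\ell_l^{t,g})(u).
\end{equation}
The right-hand side is $C^1$, so $F(t,\cP^g)$ is $C^2$ in $(t,g)$. By Proposition \ref{reduction}(b), $t(\cP^g)$ and $\cE$ are $C^1$. At a critical point $g$ of $\cE$, all the derivatives \eqref{dF} vanish for $t=t(\cP^g)$.

It remains to show that the square matrix $\big((\partial\ell_l^{t,g})(u)\big)$ is invertible there. We parametrize a neighbourhood of $g$ by $g\gamma$, where $\gamma=(\beta,s,\vartheta,\eta)$ is close to the identity. Then $\ell_l^{t,g\gamma}(u)=\ell_l(\mu_t^{-1}\gamma^{-1}v)$, where $v=g^{-1}u$ is held fixed. We have $t=1+o(1)$, $\tilde v=U+o(1)$ in $H^1(B_1)$, and $\mu_t(p_0+\eps x)=U_t(x)/U(x)$ on $B_1$. Apply to $\mu_t^{-1}\gamma^{-1}v$ the derivatives
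$$
\partial_t,\qquad \frac\eps{|p_0|}\,\partial_s,\qquad \frac\eps{|p_0|}\,\partial_\vartheta,\qquad \eps\,\partial_{\eta_j}\ \ (1\leq j\leq N-2),\qquad \partial_\beta .
$$
After rescaling around $p_0$ we obtain, up to $o(1)$ in $L^2(B_1)$, the functions $-Z_0$, $-Z_1$, $Z_2$, $Z_{j+2}$ and $-Z_{N+1}$. So the normalized matrix is diagonal with entries $\pm1$, up to $o(1)$. Hence all the $\sigma_l$ vanish.
\end{proof}

\section{Aharonov-Bohm type behaviour near the axis}

The function $\cE$ depends only on $(\vartheta,\eta)$, and $\eta$ ranges over a noncompact set. When $|\eta|$ is large, the polygon sees only the behaviour of the potentials near the axis $z=0$. This is where (H2) is used.

\begin{prop}\label{critical}
Assume {\rm(H1)} and {\rm(H2)}, and let the potentials be invariant under $R_{2\pi/k}$. Let $(k,m)$ be admissible, with $2\Lambda/m+\Lambda^2/m^2\leq\eps^{N+1}$. Then $\cE$ has a critical point $g$ for which $u_g$ is $K$-invariant.
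\end{prop}

\begin{proof}
Let $\mathcal F\subset\R^{N-2}$ be the subspace of vectors fixed by $K$. The action of $K$ preserves $W$, $\mu_t$ and $X^\perp$. By uniqueness, $\cE(\vartheta,R\eta)=\cE(\vartheta,\eta)$ for $R\in K$, and $u_g$ is $K$-invariant when $\eta\in\mathcal F$. For such $\eta$ we have $\nabla_\eta\cE\in\mathcal F$. So it is enough to find a critical point of the restriction of $\cE$ to $(\R/2\pi\Z)\times\mathcal F$. If $\mathcal F=\{0\}$, we take a maximum point.

Otherwise the second alternative in (H2) holds. Let $P_\infty$ be the form associated with $\A_\alpha$ and $b/|z|^2$; it also satisfies \eqref{normP}. Take a sequence $g_j$ with $|\eta_j|\to\infty$. By \eqref{moved}, the functions $\tau_j=|z|\,|\A^{g_j}-\A_\alpha|+\big||z|^2V^{g_j}-b\big|$ are uniformly bounded and tend to zero almost everywhere. So for every $v\in X$,
$$
\|(\cP^{g_j}-P_\infty)(v,\cdot)\|_{X^*}\leq C(1+\Lambda)\,\big\|\tau_j\big(|\nabla v|+|v|/|z|\big)\big\|_{L^2(\Sigma)}\to0 .
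$$
The forms are uniformly bounded, so the convergence is uniform on the compact set $\{v(t,P_\infty):t\in T\}$. By Proposition \ref{reduction}(c), $\cE(g_j)\to\max_TF(\cdot,P_\infty)$. Thus the restriction of $\cE$ has a finite limit at infinity, and it attains either its maximum or its minimum.
\end{proof}

The next example satisfies (H1), is invariant under every $R_\vartheta$, and has a positive quadratic form. It fails only (H2).

\begin{prop}\label{none}
Let $N\geq3$, $\A=0$ and $V=|z|^{-2}\big(\arctan(y_1/|z|)-4\big)$. Then the only solution of \eqref{eq} is $u=0$.
\end{prop}

\begin{proof}
Let $u\in\mathcal H$ be a solution, and test the equation with $f^2u$, where $f=\min\{|z|^{-1/2},R\}$. Since $|\nabla f|\leq f/(2|z|)$ and $-V\geq2/|z|^2$, we have
$$
\int|\nabla(fu)|^2+\int\frac{f^2|u|^2}{|z|^2}\leq\int f^2|u|^q\leq\frac12\int|\nabla(fu)|^2+\frac1\delta\int|u|^q .
$$
In the last step we used the H\"older and Sobolev inequalities on $\{|z|<\delta\}$, with $\delta$ so small that $\int_{|z|<\delta}|u|^q$ is small. Letting $R\to\infty$, we see that $\mathcal D/|z|\in L^1$, where $\mathcal D=|\nabla u|^2+|u|^2/|z|^2+|u|^q$.

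Off the axis, $u$ is $C^2$ by the Brezis-Kato theorem \cite{BK} and elliptic regularity. Multiply the equation by $\xi_j\partial_{y_1}\bar u$, where $\xi_j=(1-\chi(j|z|))\chi(|x|/j)$, and integrate by parts. This gives
$$
\int\xi_j\,\partial_{y_1}V\,|u|^2\leq C\int|\nabla\xi_j|\,\mathcal D .
$$
Off the axis we have $|\nabla\xi_j|\leq C/|z|$, $\nabla\xi_j\to0$ and $\xi_j\to1$. So the right-hand side tends to zero. As $\partial_{y_1}V>0$, Fatou's lemma gives $u=0$.
\end{proof}

\section{Symmetry breaking}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\delta_0$, and choose a compact interval $\mathcal I_N$ of positive length with
$$
2\pi\mathcal I_N\subset\big(\omega_0,\ \min\{\omega_0+\delta_0/2,\ \pi/2\}\big).
$$
By Lemma \ref{key}, $L_n$ has a negative maximum on $2\pi\mathcal I_N$. By Lemma \ref{green}, $M-2L_n(\omega)\to0$ uniformly as $k\to\infty$. So there are $k_1$ and $\eps_1>0$, depending only on $N$, such that every pair with $k\geq k_1$ and $m/k\in\mathcal I_N$ is admissible and has $\eps\geq\eps_1$. Since $m\geq k/6$, the hypotheses of Proposition \ref{critical} hold for $k\geq C_N(1+\Lambda)$, if $C_N$ is large. Propositions \ref{critical} and \ref{natural}, with Lemma \ref{small}, give a $K$-invariant solution $u=gv\in X$, where $\|v-W_t\|=o(1)$.

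By \eqref{dom} and dominated convergence,
\begin{equation}\label{conc}
\frac1k\int_{\R^N}|v|^q=S^{N/2}+o(1),\qquad \frac1k\int_{\{r>1/10\}}|v|^q=o(1).
\end{equation}
This gives the bounds on $\int|u|^q$.

Since $g$ commutes with the rotations $R_\vartheta$, the same rotations leave $|u|$ and $|v|$ invariant. Suppose they form a group larger than $\Z_k$. Every nontrivial subgroup of $\R/\Z$ meets $[\frac13,\frac23]$, so this group contains some $R_\vartheta$ with $\vartheta\in\frac{2\pi}k[\frac13,\frac23]$. The distance from $R_\vartheta p_0$ to each vertex is then at least $\frac k\pi\sin\frac\pi{3k}>\frac15$. Thus $R_\vartheta$ maps $\{r<\frac1{10}\}$ into $\{r>\frac1{10}\}$, which contradicts \eqref{conc}.
\end{proof}

The solutions with rotation invariant modulus come from a simpler version of the same argument.

\begin{prop}\label{ring}
Assume {\rm(H1)} and {\rm(H2)}, and let the potentials be invariant under all the $R_\vartheta$. If $m\geq C(1+\Lambda)$, then \eqref{eq} has a nontrivial $K$-invariant solution with $u\circ R_\vartheta=\e^{im\vartheta}u$ for all $\vartheta$.
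\end{prop}

\begin{proof}
The functions with this symmetry form a closed subspace $Y$ of $X_{4m,m}$, so Lemma \ref{uniform} and \eqref{normP} apply. By averaging over $\vartheta$, critical points of $J_{\cP}$ on $Y$ are solutions. Write $u=m^\nu\e^{im\arg z}f(\xi)$, where $\xi=(\xi_0,\xi')=(m\log|z|,my)\in\R^{N-1}$. Then
$$
\frac2\pi J_0(u)=\int_{\R^{N-1}}\Big(\frac12\big(|\partial_0f|^2+|f|^2+\e^{2\xi_0/m}|\nabla'f|^2\big)-\frac1q\,\e^{2\xi_0/m}|f|^q\Big)d\xi .
$$
The exponent $q$ is subcritical in $\R^{N-1}$. So $-\Delta Q+Q=|Q|^{q-2}Q$ has a positive radial solution $Q\in H^1(\R^{N-1})$, and the kernel of its linearization in $H^1(\R^{N-1},\C)$ is spanned by $iQ$ and the $N-1$ partial derivatives of $Q$ \cite{Kw,We}. Let $W\in Y$ correspond to $Q_m=\chi(|\xi|/\sqrt m)Q$. On the support of $Q_m$ the weight $\e^{2\xi_0/m}$ tends uniformly to $1$, so $\|J_0'(W)\|\to0$ as $m\to\infty$. Define $N$ functionals $\ell_l$ by pairing $f$ with $\chi(|\xi|)$ times the above basis of the kernel, and let $Y^\perp$ be their common null space.

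For large $m$, the restriction of $J_0''(W)$ to $Y^\perp$ has a uniformly bounded inverse. Indeed, a normalized sequence $f_j$ violating this is bounded in $L^2$ and in $H^1_{\rm loc}$. As in Proposition \ref{reduction}, its weak limit lies in the kernel and is therefore zero. Since $Q$ vanishes at infinity, $\int\e^{2\xi_0/m}Q_m^{q-2}|f_j|^2\to0$, which gives the same contradiction as there.

Hence, for $m$ large and $\|P\|$ small, the contraction principle gives a unique small $\phi(P)\in Y^\perp$ such that $J_P'(W+\phi(P))$ vanishes on $Y^\perp$. It satisfies $\|\phi(P)\|\leq C(\|P\|+\|J_0'(W)\|)$, and Proposition \ref{reduction}(c) holds for $F(P)=J_P(W+\phi(P))$. There is now no parameter $t$.

We use the $N$-dimensional subgroup $\{\vartheta=0\}$ of $\Gamma$. Its generators send $f$ to
$$
if,\qquad m\,\partial_0f+\nu f+\xi'\cdot\nabla'f,\qquad -m\,\partial_{\xi'_j}f .
$$
Divide all but the first by $m$. When $m$ is large and $f$ is close to $Q$ in $H^1(B_1)$, they are close in $L^2(B_1)$ to the basis of the kernel, up to signs. So the matrix in the proof of Proposition \ref{natural} is again invertible. The proofs of Propositions \ref{natural} and \ref{critical} now apply to $\cE(g)=F(\cP^g)$, and they give a solution $g(W+\phi(\cP^g))\neq0$.
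\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{ring}. For every large $k$ the interval $k\mathcal I_N$ contains an integer, so (ii) follows from Theorem \ref{general}.

For (iii), take a large prime $p$ and an integer $m'\in p\mathcal I_N$, and apply Theorem \ref{general} with $(k,m)=(dp,dm')$. A rotation which leaves $u$ invariant also leaves $|u|$ invariant, so its angle is $2\pi j/k$ for some integer $j$. Such a rotation multiplies $u$ by $\e^{2\pi ijm'/p}$. Since $0<m'<p$, this factor equals $1$ exactly when $p$ divides $j$, that is, when the angle lies in $\frac{2\pi}d\Z$. Finally, $\int|u|^{2^*}\geq\frac12dpS^{N/2}\to\infty$ as $p\to\infty$.
\end{proof}

\end{document}
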